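\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\F}{\mathfrak F}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\Cr}{cr}
\renewcommand{\Re}{\operatorname{Re}}
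\renewcommand{\Im}{\operatorname{Im}}

\title{Weil--Petersson homeomorphisms and square summable shear averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions on the edges of the Farey tessellation are the shears of Weil--Petersson circle homeomorphisms. They are the functions whose averages over all finite blocks of consecutive edges at a vertex are square summable. This Hilbert space is the interpolation space halfway between the two $\ell^2$ classes that \v Sari\'c, Wang and Wolfram placed on either side of the Weil--Petersson class. Shears map each component of the Takhtajan--Teo Hilbert manifold real analytically onto a translate of this space, and they make the Weil--Petersson symplectic form constant. The characterization extends to the $p$-integrable Teichm\"uller spaces for all $1<p<\infty$.
\end{abstract}

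\tableofcontents

\section{Introduction}

Let $\F$ be the Farey tessellation of the hyperbolic plane, with vertex set $V$ and edge set $E$. An orientation preserving circle homeomorphism $h$ carries $\F$ to a new tessellation. The shears along the new edges form a function $s_h:E\to\R$, which determines $h$ up to postcomposition with a M\"obius map. Penner, who developed such coordinates in \cite{Pen}, asked how the regularity of $h$ is reflected in them. \v Sari\'c \cite{Sar1,Sar2} answered this for homeomorphisms, quasisymmetric maps and symmetric maps; see also \cite{FH}.

The \emph{Weil--Petersson class} $\WP$ consists of the homeomorphisms with a quasiconformal extension whose Beltrami coefficient is square integrable for the hyperbolic area \cite{Cui,TT}. \v Sari\'c, Wang and Wolfram \cite{SWW} compared it with two sequence spaces. The first is $\cS=\ell^2(E)$. The second is $\cH=\Phi(\ell^2(E))$, where the operator $\Phi$ sends the indicator function of an edge to a \emph{diamond shear}, equal alternately to $1$ and $-1$ on the sides of the surrounding quadrilateral. They proved \cite[Thm.\,1.5]{SWW} that
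\begin{equation}\label{eq:SWW}
\cH\subsetneq\{s_h: h\in\WP\}\subsetneq\cS .
\end{equation}

In this paper we identify the middle term. For $v\in V$, let $(e^v_n)_{n\in\Z}$ be the \emph{fan} of edges ending at $v$, listed in order.

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:introWP}
A function $s:E\to\R$ is the shear function of a Weil--Petersson homeomorphism if and only if
\[
\sum_{v\in V}\ \sum_{m<n}\left(\frac{s(e^v_{m+1})+\dots+s(e^v_n)}{n-m}\right)^2<\infty .
\]
\end{thm}

It is not assumed here that $s$ comes from a homeomorphism. We write $\W_2$ for the Hilbert space defined by this condition. Keeping only the terms with $n=m+1$ gives the second inclusion in \eqref{eq:SWW}. In fact $\W_2$ lies exactly halfway between the two outer spaces. The operator $\Phi$ is bounded, injective and skew-symmetric on $\ell^2(E)$, and we put $|\Phi|=(\Phi^*\Phi)^{1/2}$.

\begin{thm}[See Theorem~\ref{thm:interp}]
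We have $\cH=|\Phi|\,\ell^2(E)$ and $\W_2=|\Phi|^{1/2}\ell^2(E)$. Thus the shear functions of Weil--Petersson homeomorphisms form the interpolation space $[\cS,\cH]_{1/2}$.
\end{thm}

Theorem~\ref{thm:introWP} is a special case of a result for every exponent and every base point. Let $\QS_p$ be the group defined like $\WP=\QS_2$, with $p$-integrable Beltrami coefficients. For a quasisymmetric $h$, let $T_p(h)$ be the coset $\QS_p\circ\, h$ modulo M\"obius maps. The sets $T_2(h)$ are the components of universal Teichm\"uller space in the Hilbert manifold structure of Takhtajan and Teo \cite{TT}. Let $\W_p$ be the space of functions $s:E\to\R$ for which
\begin{equation}\label{eq:norm}
\|s\|_{\W_p}^p:=\sum_{v\in V}\ \sum_{m<n}\frac{|s(e^v_{m+1})+\dots+s(e^v_n)|^p}{(n-m)^2}<\infty .
\end{equation}

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:introp}
For every $1<p<\infty$ and every quasisymmetric $h$, the map $g\mapsto s_g-s_h$ is a real analytic diffeomorphism from $T_p(h)$ onto $\W_p$.
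\end{thm}

In particular, two quasisymmetric maps lie in the same Takhtajan--Teo component exactly when their shear functions differ by an element of the fixed space $\W_2$. The range of $p$ is sharp, since the statement fails for $p=1$ (Example~\ref{ex:p1}). We do not characterize $\QS_1$.

We then turn to the Weil--Petersson geometry. In \cite{SWW} the symplectic form $\omega$ is computed at points of $\cH$ and on vectors tangent to $\cH$. We remove both restrictions.

\begin{thm}[See Theorem~\ref{thm:sympl}]
At every point of universal Teichm\"uller space, the symplectic pairing of two Weil--Petersson tangent vectors with infinitesimal shears $\sigma_1,\sigma_2$ is
\[
\frac14\lim_{r\uparrow1}\sum_{v\in V}\sum_{m<n}r^{n-m}\big(\sigma_1(e^v_m)\sigma_2(e^v_n)-\sigma_1(e^v_n)\sigma_2(e^v_m)\big).
\]
The map $g\mapsto|\Phi|^{-1/2}(s_g-s_h)$ is a global Darboux chart from $T_2(h)$ onto $\ell^2(E)$.
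\end{thm}

It is also shown in \cite{SWW} that convergence in $\cH$ implies Weil--Petersson convergence. The norm of $\W_2$ gives a two-sided comparison.

\begin{thm}[See Theorem~\ref{thm:dist}]
The diffeomorphism of Theorem~\ref{thm:introp} and its inverse send bounded sets to bounded sets and are Lipschitz on them. For $p=2$, the distance on $T_2(h)$ is the Weil--Petersson distance.
\end{thm}

Several descriptions of these classes by functions of a continuous variable are known. Shen \cite{Shen} characterized $\WP$ by the condition $\log h'\in H^{1/2}$, and Wei and Matsuzaki \cite{WM} give the Besov space version for $p>1$. Wu \cite{Wu} proved the necessary condition on cross ratios that is used for the second inclusion in \eqref{eq:SWW}. Martin and Yao \cite{MY}, extending work of Bishop \cite{Bis}, characterize $\QS_p$ among quasisymmetric maps by the distortion of a two-parameter family of quadrilaterals. On the discrete side, Lam \cite{Lam} maps a Hilbert manifold of circle patterns into the Weil--Petersson Teichm\"uller space and conjectures that this map is a homeomorphism. Formulas for the Weil--Petersson form in terms of ideal triangulations go back to Penner \cite{Pen} and Fock \cite{Fock}. For surfaces of finite type, Wolpert \cite{Wol} proved a duality between balanced sums of shears and of lengths, together with a formula for $\omega$ by partial sums at the cusps. These are the models for Lemma~\ref{lem:diamond} and Theorem~\ref{thm:sympl}. Darboux charts of another kind on Virasoro orbits appear in \cite{ACY}.

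The first inclusion in \eqref{eq:SWW} is proved in \cite{SWW} by building a quasiconformal extension from the shears. We instead estimate shears in terms of Beltrami coefficients, for all exponents, and obtain the converse by duality. This is possible because the diamond shear of $e$ is the Hamiltonian vector field of the function $h\mapsto s_h(e)$.

\bigskip
\textbf{Outline of the paper.} Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:fans} proves two inequalities for sequences on a fan. In Section~\ref{sec:dist} we show that the shear map is analytic with values in $\W_p$. Section~\ref{sec:WP} contains the characterization and the comparison with $\cH$ and $\cS$. Section~\ref{sec:geom} treats the symplectic form and the distance.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $1<p<\infty$ and $q=p/(p-1)$. We work in the upper half-plane $\HH$, with boundary $\Rh$, hyperbolic balls $B(z,R)$, Euclidean area $dA$ and hyperbolic area $d\rho=y^{-2}dA$. All homeomorphisms preserve orientation. Positive constants $c,C$ may change from line to line.

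\subsection{Farey tessellation and shears}

The tessellation $\F$ is the orbit of the ideal triangle $(0,1,\infty)$ under $\Gamma=\PSL(2,\Z)$. For $v\in V=\mathbb Q\cup\{\infty\}$ we fix $\gamma_v\in\Gamma$ with $\gamma_v(\infty)=v$, taking $\gamma_\infty$ to be the identity, and put
\[
v_n=\gamma_v(n),\qquad e^v_n=(v,v_n).
\]
Another choice of $\gamma_v$ only shifts the index. The cross ratio of four distinct points is
\[
\Cr(a,b,c,d)=\frac{(b-a)(d-c)}{(c-b)(d-a)}.
\]
A \emph{quad} $Q=(a,b,c,d)$ consists of four points of $\Rh$ in positive cyclic order. Its \emph{center} $z_Q\in\HH$ is the intersection of the geodesics $(a,c)$ and $(b,d)$. For $e=(a,c)\in E$, let $Q_e=(a,b,c,d)$ be the quad formed by the two triangles of $\F$ containing $e$. The shear function of a homeomorphism $h$ is $s_h(e)=\log\Cr(h(Q_e))$. If $h$ fixes $\infty$, then
\begin{equation}\label{eq:fanshear}
s_h(e^\infty_n)=\log\frac{h(n+1)-h(n)}{h(n)-h(n-1)} .
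\end{equation}
If $h$ fixes $0,1,\infty$, then each value $h(v)$, $v\in V$, is a continuous function of finitely many shears. Hence $s_h$ determines $h$ up to postcomposition with a M\"obius map.

\subsection{Integrable Teichm\"uller spaces}

For a quasisymmetric $h$, let $K(h)$ be the least dilatation of a quasiconformal extension. For a Beltrami coefficient $\mu$ on $\HH$, let $f_\mu$ be the boundary map of the quasiconformal self-map of $\HH$ with coefficient $\mu$ that fixes $0,1,\infty$. We write $\|\mu\|_p$ for the norm of $L^p(\HH,d\rho)$. The class $\QS_p$ consists of the maps $f_\mu$ with $\|\mu\|_p<\infty$ and their postcompositions with M\"obius maps. Its quotient by these postcompositions is $T_p$.

Let $\B_p$ be the space of \emph{harmonic Beltrami differentials} $\nu=y^2\overline\psi$, with $\psi$ holomorphic on $\HH$ and $\|\nu\|_p<\infty$. The mean value inequality gives
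\begin{equation}\label{eq:mean}
|\nu(z)|^p\le C_p\int_{B(z,1)}|\nu|^p\,d\rho,\qquad\text{hence}\qquad\|\nu\|_\infty\le C_p\|\nu\|_p .
\end{equation}
For $\eta\in\B_q$ and $\nu\in\B_p$, put
\[
\omega(\eta,\nu)=-\Im\int_\HH\eta\,\overline\nu\,d\rho .
\]
We use the following known facts.

\begin{enumerate}[label=(T\arabic*)]
\item $\QS_p$ is a group, and $T_p$ is a connected complex Banach manifold with biholomorphic right translations. The map $\nu\mapsto f_\nu$ is a chart from a neighborhood of $0$ in $\B_p$ onto a neighborhood of the identity. See \cite{TT} for $p=2$ and \cite[Sec.\,3--5]{WM} in general.
\item A quasisymmetric map of the unit circle is in $\QS_p$ if and only if it is absolutely continuous and $\log|h'|$ lies in the Besov space $B^{1/p}_{p,p}$ \cite[Thm.\,5.5]{WM}. We need only that $C^{1,1}$ diffeomorphisms belong to $\QS_p$.
\item Every bounded real linear functional $\ell$ on $\B_q$ has the form $\omega(\cdot,\nu)$ with $\nu\in\B_p$ and $\|\nu\|_p\le C_p\|\ell\|$. This is Bers' duality theorem; see \cite[Ch.\,III]{Kra}.
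\end{enumerate}

By (T1), each $T_p(h)$ is a connected manifold with charts $\nu\mapsto f_\nu\circ g$. These charts identify the tangent spaces with $\B_p$, and the norm $\|\nu\|_p$ defines a length metric $d_p$. For $p=2$, the metric $d_2$ and the form $\omega$ are the Weil--Petersson distance and symplectic form, normalized as in \cite{SWW}.

\subsection{Variation of cross ratios}

For four distinct points $Q=(a,b,c,d)$ of $\C$, define
\begin{align*}
\phi_Q(z)&=\frac{(a-c)(b-d)}{(z-a)(z-b)(z-c)(z-d)}\\
&=\frac1{(z-a)(z-b)}-\frac1{(z-b)(z-c)}+\frac1{(z-c)(z-d)}-\frac1{(z-d)(z-a)}.
\end{align*}
This transforms as a quadratic differential under M\"obius maps, and is defined by a limit when one of the points is $\infty$. For $\mu$ in the open unit ball of $L^\infty(\C)$, let $w^\mu$ be the quasiconformal map with coefficient $\mu$ fixing $0,1,\infty$. Put
\[
\Delta_Q(\mu)=\log\frac{\Cr(w^\mu(Q))}{\Cr(Q)},
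\]
using the holomorphic branch with $\Delta_Q(0)=0$. The Ahlfors--Bers variation formula \cite{Ahl,GL} gives, for $0\le t\le1$,
\begin{equation}\label{eq:var}
\frac d{dt}\Delta_Q(t\mu)=-\frac1\pi\int_\C\mu_t\,\phi_{w^{t\mu}(Q)}\,dA,\qquad
\mu_0=\mu,\quad|\mu_t|\circ w^{t\mu}=\frac{|\mu|}{1-t^2|\mu|^2}.
\end{equation}
Extending $\nu\in\B_p$ to $\C$ by reflection, we find the \emph{infinitesimal shears}
\begin{equation}\label{eq:D}
D_h\nu(e):=\frac d{dt}\Big|_{t=0}s_{f_{t\nu}\circ h}(e)=-\frac2\pi\Re\int_\HH\nu\,\phi_{h(Q_e)}\,dA .
\end{equation}

Let $u_\nu=\frac d{dt}\big|_{t=0}f_{t\nu}$, a continuous vector field on $\Rh$. If $\nu=y^2\overline\psi$, then $u_\nu=2\Re\widehat u$ on $\R$, where $\widehat u$ is holomorphic in the lower half-plane, continuous up to $\R$, and satisfies $\widehat u'''(\bar z)=-\frac12\overline{\psi(z)}$. This is the infinitesimal Ahlfors--Weill formula; see \cite{GL} or \cite[Sec.\,6.2]{SWW}. Consequently
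\begin{equation}\label{eq:third}
u_\nu'''=-\Re\psi(\cdot+i0)
\end{equation}
as distributions on $\R$. We also recall that a nonzero bounded harmonic Beltrami differential is never infinitesimally trivial: $u_\nu$ is a M\"obius vector field, that is, a polynomial of degree at most two, only when $\nu=0$ \cite{GL}.

\section{Shear functions on fans}\label{sec:fans}

\subsection{Potentials and diamond shears}

For a sequence $P:\Z\to\C$, put $\nabla_dP(n)=P(n+d)-P(n)$ and
\[
[P]_p^p=\sum_{m<n}\frac{|P(n)-P(m)|^p}{(n-m)^2}=\sum_{d\ge1}d^{-2}\|\nabla_dP\|_{\ell^p}^p .
\]
A \emph{potential} of $s$ at $v$ is a sequence $P_v$ with $P_v(n)-P_v(n-1)=s(e^v_n)$. Then $\|s\|_{\W_p}^p=\sum_v[P_v]_p^p$. This norm dominates that of $\ell^p(E)$, and Fatou's lemma shows that $\W_p$ is complete. For $p=2$, Parseval's identity and $\sum_{d\ge1}d^{-2}\sin^2(d\theta/2)=\theta(2\pi-\theta)/8$ give
\begin{equation}\label{eq:fourier}
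[P]_2^2=\frac1{2\pi}\int_0^{2\pi}|\widehat{\nabla_1P}(\theta)|^2\,\frac{\theta(2\pi-\theta)}{8\sin^2(\theta/2)}\,d\theta
\asymp\int_0^{2\pi}\frac{|\widehat{\nabla_1P}(\theta)|^2}{\sin(\theta/2)}\,d\theta ,
\end{equation}
where $\widehat a(\theta)=\sum_na(n)e^{in\theta}$.

We next recall diamond shears from \cite{SWW}. If $Q_e=(a,b,c,d)$, the function $\Phi\one_e$ equals $1$ on $(a,b)$ and $(c,d)$, equals $-1$ on $(b,c)$ and $(d,a)$, and vanishes elsewhere. For $\vartheta:E\to\R$, put $\Phi\vartheta=\sum_e\vartheta(e)\,\Phi\one_e$. The matrix of $\Phi$ is skew-symmetric, with four nonzero entries in each row. Checking on indicator functions shows that
\begin{equation}\label{eq:corner}
P^\vartheta_v(n)=\vartheta(e^v_n)+\vartheta(e^v_{n+1})-\vartheta\big((v_n,v_{n+1})\big)
\end{equation}
is a potential of $\Phi\vartheta$ at $v$. We regard this number as attached to the corner at $v$ of the triangle $(v,v_n,v_{n+1})$. In any triangle, the two corners at the ends of a side $e$ add up to $2\vartheta(e)$. So if $e=e^v_n=e^{v'}_{n'}$ with $v\ne v'$, then
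\begin{equation}\label{eq:inverse}
4\vartheta(e)=P^\vartheta_v(n-1)+P^\vartheta_v(n)+P^\vartheta_{v'}(n'-1)+P^\vartheta_{v'}(n').
\end{equation}
For $\vartheta\in\ell^2(E)$ the sequences $P_v^\vartheta$ tend to $0$ at both ends. Then \eqref{eq:inverse} says that $\vartheta$ is the diamond shear coordinate of $\Phi\vartheta$ as defined in \cite[Sec.\,3.3]{SWW}. Thus the class $\cH$ of that paper is indeed $\Phi(\ell^2(E))$, and $\Phi$ is injective on $\ell^2(E)$.

For finitely supported $\vartheta$ and arbitrary $\sigma:E\to\R$, equation \eqref{eq:inverse} also gives
\begin{equation}\label{eq:pair}
\langle\vartheta,\sigma\rangle:=\sum_{e\in E}\vartheta(e)\sigma(e)=\frac14\sum_{v\in V}\sum_{n\in\Z}\big(P^\vartheta_v(n-1)+P^\vartheta_v(n)\big)\,\sigma(e^v_n).
\end{equation}

\subsection{A trace inequality and a duality inequality}

Both inequalities are discrete forms of classical facts about Besov spaces; for the first, compare \cite{BP}. A \emph{dyadic interval} is an interval $[j2^k,(j+1)2^k]$ with $j\in\Z$ and $k\ge0$. We write $I\sim J$ if $I$ and $J$ are adjacent and of equal length, or if one is a half of the other.

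\begin{lem}\label{lem:trace}
Let $L$ be a complex function on the dyadic intervals, and let $P(n)=L([n,n+1])$. Then $[P]_p^p\le C_p\sum_{I\sim J}|L(I)-L(J)|^p$.
\end{lem}

\begin{proof}
Let $b_k^p$ be the part of the sum in which the longer interval has length $2^k$. Let $L_k(n)$ be the value of $L$ on the dyadic interval of length $2^k$ containing $[n,n+1]$, so that $L_0=P$. Counting the $n$ that use a given pair $I\sim J$, we get
\[
\|L_k-L_{k-1}\|_{\ell^p}\le2^{k/p}b_k,\qquad\|\nabla_dL_k\|_{\ell^p}\le2^{k/p}b_k\quad(1\le d\le2^k).
\]
Hence $\|\nabla_dP\|_{\ell^p}\le3\sum_{j=0}^k2^{j/p}b_j$ for $d\le2^k$. The sum of $d^{-2}$ over $2^{k-1}<d\le2^k$ is at most $2^{1-k}$. By Young's inequality,
\[
[P]_p^p\le2\cdot3^p\sum_{k\ge0}\Big(\sum_{j=0}^k2^{-(k-j)/p}b_j\Big)^p\le C_p\sum_{k\ge0}b_k^p.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dual}
If $P,R:\Z\to\R$ and $P$ has finite support, then $|\langle P,\nabla_1R\rangle|\le C_p[P]_q[R]_p$.
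\end{lem}

\begin{proof}
Assume $[R]_p<\infty$, and let $N$ run over the powers of $2$. We have $\|\nabla_NR\|_{\ell^p}\le\|\nabla_dR\|_{\ell^p}+\|\nabla_{d+N}R\|_{\ell^p}$. Averaging $p$-th powers over $N\le d<2N$ and summing over $N$ gives
\begin{equation}\label{eq:dyadic}
\sum_NN^{-1}\|\nabla_NR\|_{\ell^p}^p\le C_p[R]_p^p .
\end{equation}
The same holds for $P$ with exponent $q$.

Let $\tau$ be the shift and $A_N=N^{-1}(1+\tau+\dots+\tau^{N-1})$. Then $\nabla_1A_N=N^{-1}\nabla_N$ and $A_{2N}=\frac12(1+\tau^N)A_N$. Put $b_N=\langle A_NP,\nabla_1A_NR\rangle$. Since $\tau^N$ preserves the pairing,
\[
b_N-b_{2N}=\tfrac14\langle\nabla_NA_NP,\nabla_N\nabla_1A_NR\rangle=\frac1{4N}\langle A_N\nabla_NP,\nabla_N\nabla_NR\rangle .
\]
Therefore $|b_N-b_{2N}|\le(2N)^{-1}\|\nabla_NP\|_{\ell^q}\|\nabla_NR\|_{\ell^p}$. Moreover, by \eqref{eq:dyadic},
\[
|b_N|\le N^{-1}\|P\|_{\ell^q}\|\nabla_NR\|_{\ell^p}=O(N^{1/p-1})\longrightarrow0 .
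\]
So $\langle P,\nabla_1R\rangle=b_1=\sum_N(b_N-b_{2N})$. H\"older's inequality and \eqref{eq:dyadic} finish the proof.
\end{proof}

Apply the lemma to each fan in \eqref{eq:pair}, with $R$ a potential of $\sigma$ or its shift. H\"older's inequality for the sum over $v$ gives the following.

\begin{cor}\label{cor:dual}
If $\vartheta$ has finite support and $\sigma\in\W_p$, then $|\langle\vartheta,\sigma\rangle|\le C_p\|\Phi\vartheta\|_{\W_q}\|\sigma\|_{\W_p}$.
\end{cor}

\section{Distortion of quads}\label{sec:dist}

\subsection{Distortion of a single quad}

We first show that the influence of $\mu$ on a quad decays exponentially with the distance from its center. The rate can be taken arbitrarily close to $1$, which is what allows every $p>1$.

\begin{lem}\label{lem:one}
For each $\alpha\in(0,1)$ there is $\kappa\in(0,1/2)$ with the following property. Let $Q$ be a quad with $|\log\Cr(Q)|\le\Lambda$, let $\mu\in L^\infty(\C)$ satisfy $\|\mu\|_\infty\le\kappa$, and put
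\[
M_j(Q)=\operatorname*{ess\,sup}_{z\in B(z_Q,j)}\big(|\mu(z)|+|\mu(\bar z)|\big).
\]
Then for every reordering $Q'$ of the vertices of $Q$,
\[
|\Delta_{Q'}(\mu)|\le C(\alpha,\Lambda)\sum_{j\ge1}e^{-\alpha j}M_j(Q).
\]
\end{lem}

\begin{proof}
Choose $\kappa$ so that $k=(1+\kappa)/(1-\kappa)$ satisfies $2/k-k>\alpha$. Change coordinates by a M\"obius map taking $\HH$ to the unit disk and $z_Q$ to $0$. The vertices $a_1,\dots,a_4$ then lie on the unit circle, at mutual distances at least $c(\Lambda)$. Fix $t\in[0,1]$ and let $w=w^{t\mu}$, normalized in the new coordinate. The H\"older estimates for normalized $k$-quasiconformal maps \cite[Sec.\,3.10]{AIM} give
\begin{equation}\label{eq:holder}
c|z-z'|^k\le|w(z)-w(z')|\le C|z-z'|^{1/k}\qquad(|z|,|z'|\le3).
\end{equation}
In particular the points $w(a_l)$ are bounded and separated. Writing $\phi=\phi_{w(Q')}$, we obtain
\[
\int_\C|\phi|\,dA\le C,\qquad|\phi(\zeta)|\le C\sum_{l=1}^4|\zeta-w(a_l)|^{-1}.
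\]

Put $Z_0=\C$ and $Z_j=\{\tanh(j/2)\le|z|\le\coth(j/2)\}$ for $j\ge1$. We claim that
\begin{equation}\label{eq:tail}
\int_{w(Z_j)}|\phi|\,dA\le Ce^{-\alpha j}.
\end{equation}
Let $j\ge1$ and $\varepsilon=e^{-j}$. The annulus $Z_j$ lies in $\{|z|\le3\}$ and within distance $4\varepsilon$ of the unit circle. Fix a vertex $a$, and split $Z_j$ into the part $S_0$ where $|z-a|<\varepsilon$ and the parts $S_i$, $i\ge1$, where $2^{i-1}\varepsilon\le|z-a|<2^i\varepsilon$. At most $Cj$ of these are nonempty. We estimate the integral of $|\zeta-w(a)|^{-1}$ over their images using \eqref{eq:holder}.

The set $w(S_0)$ lies in a disk of radius $C\varepsilon^{1/k}$ about $w(a)$, so it contributes at most $C\varepsilon^{1/k}$. For $i\ge1$, the set $S_i$ is covered by $C2^i$ sets of diameter $\varepsilon$. Hence $w(S_i)$ has area at most $C2^i\varepsilon^{2/k}$. Its distance from $w(a)$ is at least $c(2^i\varepsilon)^k$, so it contributes at most $C\varepsilon^{2/k-k}$. The total is at most $Cj\varepsilon^{2/k-k}$, which proves \eqref{eq:tail}.

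The sets $Z_{j-1}\setminus Z_j$ cover the complement of the unit circle, and $|\mu|\le M_j(Q)$ almost everywhere on the $j$-th of them. The image of the circle has area zero. By \eqref{eq:var} and \eqref{eq:tail},
\[
\Big|\frac d{dt}\Delta_{Q'}(t\mu)\Big|\le C\sum_{j\ge1}e^{-\alpha(j-1)}M_j(Q).
\]
Integrating in $t$ gives the result.
\end{proof}

\subsection{Analyticity of the shear map}

We apply Lemma~\ref{lem:one} to the images of the family
\[
\mathcal Q=\big\{\gamma_v\big(\infty,(j-1)2^k,j2^k,(j+1)2^k\big):v\in V,\ k\ge0,\ j\in\Z\big\},
\]
counted with multiplicity. All its members have cross ratio $1$.

\begin{lem}\label{lem:net}
Suppose $K(h)\le K$. Then $|\log\Cr(h(Q))|\le C(K)$ for all $Q\in\mathcal Q$. For $R\ge1$, a hyperbolic ball of radius $R$ contains $z_{h(Q)}$ for at most $C(K)e^R$ quads $Q\in\mathcal Q$.
\end{lem}

\begin{proof}
The centers of the quads in $\mathcal Q$ are the points $\gamma_v(2^k(j+i))$. For fixed $v$ they are uniformly separated and lie in the Ford horoball $\gamma_v\{y\ge1\}$. These horoballs have disjoint interiors, so a unit ball meets a bounded number of them. It therefore contains a bounded number of centers.

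Let $F$ be a $K$-quasiconformal extension of $h$. All quads of cross ratio $1$ are M\"obius equivalent. Compactness of normalized $K$-quasiconformal maps therefore bounds $|\log\Cr(h(Q))|$ and the distance from $F(z_Q)$ to $z_{h(Q)}$ in terms of $K$. It also bounds the hyperbolic diameter of the preimage under $F$ of a unit ball. So a unit ball contains at most $C(K)$ of the points $z_{h(Q)}$. Finally, a ball of radius $R$ is covered by $Ce^R$ unit balls.
\end{proof}

\begin{prop}\label{prop:analytic}
Suppose $K(h)\le K$. The map $\nu\mapsto s_{f_\nu\circ h}-s_h$ is real analytic from a neighborhood of $0$ in $\B_p$ to $\W_p$. Its derivative at $0$ is $D_h$, and $\|D_h\nu\|_{\W_p}\le C(p,K)\|\nu\|_p$.
\end{prop}

\begin{proof}
Let $X$ be the complex Banach space of functions $\mu$ on $\C$ of the form
\[
\mu(z)=\nu_1(z),\quad\mu(\bar z)=\overline{\nu_2(z)}\qquad(z\in\HH),
\]
with $\nu_1,\nu_2\in\B_p$ and norm $\|\mu\|_X=\|\nu_1\|_p+\|\nu_2\|_p$. It is the complexification of the real subspace $\{\nu_1=\nu_2\}\simeq\B_p$. Fix $\alpha\in(1/p,1)$ and take $\kappa$ from Lemma~\ref{lem:one}. By \eqref{eq:mean}, we have $\|\mu\|_\infty\le\kappa$ on some ball about $0$ in $X$. For $\mu$ in this ball, define
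\[
S(\mu)(e)=\Delta_{h(Q_e)}(\mu).
\]
When $\nu_1=\nu_2=\nu$, this is $s_{f_\nu\circ h}(e)-s_h(e)$.

By \eqref{eq:mean} and Lemma~\ref{lem:net},
\[
\sum_{Q\in\mathcal Q}M_j(h(Q))^p\le C\sum_{Q\in\mathcal Q}\int_{B(z_{h(Q)},j+1)}\big(|\nu_1|^p+|\nu_2|^p\big)\,d\rho\le Ce^j\|\mu\|_X^p .
\]
Let $m(Q)$ be the maximum of $|\Delta_{Q'}(\mu)|$ over the reorderings $Q'$ of $h(Q)$. Lemma~\ref{lem:one} and Minkowski's inequality give
\begin{equation}\label{eq:sumquads}
\Big(\sum_{Q\in\mathcal Q}m(Q)^p\Big)^{1/p}\le C\sum_{j\ge1}e^{-\alpha j}e^{j/p}\|\mu\|_X\le C\|\mu\|_X .
\end{equation}

Now fix $v\in V$. After a real M\"obius change of coordinate, $h(v)=\infty$. Let $w=w^\mu$ be normalized in this coordinate, and put $x_n=h(v_n)$. For a dyadic interval $[a,b]$, set
\[
L([a,b])=\log\frac{w(x_b)-w(x_a)}{x_b-x_a},
\]
with the branch that is holomorphic in $\mu$ and vanishes at $\mu=0$. As in \eqref{eq:fanshear}, the sequence $n\mapsto L([n,n+1])$ is a potential of $S(\mu)$ at $v$.

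If $I\sim J$, the endpoints of $I$ and $J$ form a triple $(j-1)2^k,j2^k,(j+1)2^k$, which determines a quad $Q\in\mathcal Q$ belonging to $v$. The difference $L(I)-L(J)$ equals $\Delta_{Q'}(\mu)$ for a reordering $Q'$ of $h(Q)$. Each quad arises from at most three unordered pairs. Applying Lemma~\ref{lem:trace}, summing over $v$ and using \eqref{eq:sumquads}, we obtain
\begin{equation}\label{eq:Sbound}
\|S(\mu)\|_{\W_p}\le C(p,K)\|\mu\|_X .
\end{equation}

Thus $S$ is a bounded map into the complexification of $\W_p$, and each coordinate $S(\mu)(e)$ is holomorphic. On a small disk in a complex line, expand each coordinate in its Taylor series. By Cauchy's formula and Minkowski's inequality, the coefficients satisfy the Cauchy estimates in the norm \eqref{eq:norm}, so the series converges in that norm. A bounded map that is holomorphic on complex lines is holomorphic. Restricting $S$ to $\B_p$ gives real analyticity. The derivative is identified by \eqref{eq:D} and bounded by \eqref{eq:Sbound}.
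\end{proof}

\section{Relation to Weil--Petersson homeomorphisms}\label{sec:WP}

\subsection{Diamond shears as Hamiltonian vector fields}

For a quasisymmetric $h$ and $e\in E$, define
\[
\eta_{h,e}=\frac{2i}\pi\,y^2\,\overline{\phi_{h(Q_e)}} .
\]
This harmonic Beltrami differential is bounded and belongs to $L^1(d\rho)$, so it lies in every $\B_p$. Parts (ii) and (iii) below are essentially the computations of \cite[Sec.\,3.2 and 6.3]{SWW}. We include a proof because we need them at an arbitrary $h$.

\begin{lem}\label{lem:diamond}
Let $h$ be quasisymmetric and $e\in E$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega(\eta_{h,e},\nu)=D_h\nu(e)$ for all $\nu\in\B_p$.
\item $D_h\eta_{h,e}=\Phi\one_e$.
\item For each $t\in\R$ there is a $C^{1,1}$ diffeomorphism $H_t$ with $s_{H_t\circ h}=s_h+t\,\Phi\one_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is formula \eqref{eq:D}. For the other parts, M\"obius invariance lets us assume that $h(Q_e)=(a_1,a_2,a_3,a_4)$ has finite vertices. Indices are taken modulo $4$. Define a vector field $U$ on $\Rh$ by
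\[
U(x)=(-1)^{j-1}\frac{(x-a_j)(a_{j+1}-x)}{a_{j+1}-a_j}\quad\text{on the arc from $a_j$ to $a_{j+1}$}.
\]
It vanishes at $a_j$, where both one-sided derivatives equal $(-1)^{j-1}$. Its flow $H_t$ is M\"obius on each arc and has derivative $\exp((-1)^{j-1}t)$ at $a_j$ from both sides. So $H_t$ is a $C^{1,1}$ diffeomorphism.

The shear on $h(e)$ is unchanged by $H_t$, because the $a_j$ are fixed. If $e'$ is neither $e$ nor a side of $Q_e$, then $h(Q_{e'})$ has all its vertices in one closed arc, and its shear is also unchanged. The quad around the side $(a_j,a_{j+1})$ is $(a_j,x,a_{j+1},a')$, where $a'$ is another vertex of $h(Q_e)$ and $x$ lies in the arc. In the coordinate in which $a_j=0$, $a_{j+1}=\infty$ and $a'=-1$, its cross ratio is $x$, and $H_t$ multiplies $x$ by $\exp((-1)^{j-1}t)$. This proves (iii), and shows that the infinitesimal shears of $U$ are $\Phi\one_e$.

The residue of $\phi_{h(Q_e)}$ at $a_j$ is
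\[
r_j=(-1)^j\Big(\frac1{a_{j+1}-a_j}+\frac1{a_j-a_{j-1}}\Big),
\]
and $U''$ jumps by $2r_j$ at $a_j$. Hence $U'''=2\sum_jr_j\delta_{a_j}$. On the other hand, $\eta_{h,e}=y^2\overline\psi$ with $\psi=-\frac{2i}\pi\sum_jr_j/(z-a_j)$. Since $\Im(x+i0-a_j)^{-1}=-\pi\delta_{a_j}$, equation \eqref{eq:third} gives $u_{\eta_{h,e}}'''=2\sum_jr_j\delta_{a_j}$ as well. So $u_{\eta_{h,e}}-U$ is a M\"obius vector field, and (ii) follows.
\end{proof}

For finitely supported $\vartheta$, put $\eta_h(\vartheta)=\sum_e\vartheta(e)\eta_{h,e}$. The lemma gives
\begin{equation}\label{eq:ham}
D_h\eta_h(\vartheta)=\Phi\vartheta,\qquad\omega(\eta_h(\vartheta),\nu)=\langle\vartheta,D_h\nu\rangle .
\end{equation}

\subsection{Characterization by shears}

\begin{prop}\label{prop:iso}
Suppose $K(h)\le K$. Then $D_h:\B_p\to\W_p$ is an isomorphism, and
\[
C(p,K)^{-1}\|\nu\|_p\le\|D_h\nu\|_{\W_p}\le C(p,K)\|\nu\|_p .
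\]
The functions $\Phi\vartheta$ with $\vartheta$ finitely supported are dense in $\W_p$.
\end{prop}

\begin{proof}
The upper bound is part of Proposition~\ref{prop:analytic}.

Suppose $D_h\nu=0$. Subtract from $u_\nu$ the M\"obius vector field that agrees with it at the vertices of one triangle of $h(\F)$. When three vertices of a quad are at rest, its infinitesimal shear is a nonzero multiple of the velocity of the fourth. By induction over the triangles, the difference vanishes on $h(V)$, and by continuity it vanishes everywhere. Hence $\nu=0$, and $D_h$ is injective.

Now let $\sigma\in\W_p$. We use Corollary~\ref{cor:dual}, then \eqref{eq:ham}, and then the upper bound \emph{for the exponent $q$}. For every finitely supported $\vartheta$, this gives
\[
|\langle\vartheta,\sigma\rangle|\le C\|D_h\eta_h(\vartheta)\|_{\W_q}\|\sigma\|_{\W_p}\le C(p,K)\|\eta_h(\vartheta)\|_q\|\sigma\|_{\W_p}.
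\]
So $\eta_h(\vartheta)\mapsto\langle\vartheta,\sigma\rangle$ is a well defined bounded functional on a real subspace of $\B_q$. By the Hahn--Banach theorem and (T3), it is represented by some $\nu\in\B_p$ with $\|\nu\|_p\le C(p,K)\|\sigma\|_{\W_p}$. For each edge $e$,
\[
D_h\nu(e)=\omega(\eta_{h,e},\nu)=\sigma(e).
\]
This proves surjectivity and the lower bound.

Finally, a bounded functional on $\B_p$ that annihilates every $\eta_{h,e}$ is represented by some $\nu\in\B_q$ with $D_h\nu=0$. It is therefore zero. So the $\eta_h(\vartheta)$ are dense in $\B_p$, and their images $\Phi\vartheta$ are dense in $\W_p$.
\end{proof}

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and let $h$ be quasisymmetric. A function $s:E\to\R$ is the shear function of a homeomorphism $g$ with $g\circ h^{-1}\in\QS_p$ if and only if $s-s_h\in\W_p$. The map
\[
\Sigma_h:T_p(h)\to\W_p,\qquad g\mapsto s_g-s_h,
\]
is a real analytic diffeomorphism.
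\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:analytic} at each point $g$ of $T_p(h)$. It shows that the class of $s_g$ in $\R^E/\W_p$ is locally constant. Since $T_p(h)$ is connected, $\Sigma_h$ takes values in $\W_p$, and the same proposition shows that it is real analytic. It is injective because shears determine a homeomorphism up to a M\"obius map. By Proposition~\ref{prop:iso} and the inverse function theorem, it is a real analytic diffeomorphism onto an open set containing $0$.

It remains to prove surjectivity. Given $\sigma\in\W_p$, the density statement in Proposition~\ref{prop:iso} provides a finitely supported $\vartheta$ and $g_0\in T_p(h)$ with $\Sigma_h(g_0)=\sigma-\Phi\vartheta$. Starting from $g_0$, apply Lemma~\ref{lem:diamond}(iii) once for each edge in the support of $\vartheta$. We obtain a $C^{1,1}$ diffeomorphism $H$ with $s_{H\circ g_0}=s_h+\sigma$. By (T1) and (T2), $H\circ g_0\in T_p(h)$.
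\end{proof}

Theorem~\ref{thm:introWP} is the case in which $p=2$ and $h$ is the identity.

\subsection{Relation to $\cH$ and $\cS$}

Since $\Phi$ is injective and skew-symmetric, its polar decomposition is $\Phi=|\Phi|\J$, where $\J$ is orthogonal, commutes with $|\Phi|$ and satisfies $\J^2=-1$. In particular $\cH=|\Phi|\,\ell^2(E)$. Unlabelled norms in this subsection are $\ell^2$ norms.

\begin{thm}\label{thm:interp}
The operator $|\Phi|^{1/2}$ is an isomorphism from $\ell^2(E)$ onto $\W_2$. Hence $\W_2=[\cS,\cH]_{1/2}$, with equivalent norms.
\end{thm}

\begin{proof}
By \eqref{eq:corner}, the map $G\vartheta=(P^\vartheta_v)_{v\in V}$ is bounded from $\ell^2(E)$ to $\bigoplus_v\ell^2(\Z)$. Let $A$ act on each summand as the Fourier multiplier $2\sin(\theta/2)$, $0\le\theta\le2\pi$. Then $A^2=\nabla_1^*\nabla_1$. Every edge lies in two fans, so $G^*A^2G=2|\Phi|^2$. Therefore
\[
(G^*AG)^2=G^*AGG^*AG\le\|G\|^2G^*A^2G=2\|G\|^2|\Phi|^2 .
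\]
The square root is operator monotone, so $G^*AG\le\sqrt2\,\|G\|\,|\Phi|$. Together with \eqref{eq:fourier}, this gives
\begin{equation}\label{eq:heinz}
\|\Phi\vartheta\|_{\W_2}^2\le C\langle AG\vartheta,G\vartheta\rangle\le C\big\||\Phi|^{1/2}\vartheta\big\|^2\qquad(\vartheta\in\ell^2(E)).
\end{equation}
For $\xi=|\Phi|^{1/2}\J\vartheta$, this reads $\||\Phi|^{1/2}\xi\|_{\W_2}\le C\|\xi\|$. Such $\xi$ are dense in $\ell^2(E)$, so Fatou's lemma extends the inequality to all $\xi$.

Conversely, let $\sigma\in\W_2$. By Corollary~\ref{cor:dual} and \eqref{eq:heinz},
\[
|\langle\vartheta,\sigma\rangle|\le C\|\sigma\|_{\W_2}\big\||\Phi|^{1/2}\vartheta\big\|
\]
for finitely supported $\vartheta$. The Riesz representation theorem gives $\xi\in\ell^2(E)$ with $\|\xi\|\le C\|\sigma\|_{\W_2}$ and $\langle\vartheta,\sigma\rangle=\langle|\Phi|^{1/2}\vartheta,\xi\rangle$ for all such $\vartheta$. Thus $\sigma=|\Phi|^{1/2}\xi$.

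The space $\cH$ is the domain in $\cS$ of the positive self-adjoint operator $|\Phi|^{-1}$. The space $[\cS,\cH]_{1/2}$ is then the domain of $|\Phi|^{-1/2}$ \cite[Ch.\,1]{LM}, which is $\W_2$.
\end{proof}

\subsection{Counterexample for $p=1$}

The definitions of $\QS_p$ and $\W_p$ make sense for $p=1$, but Theorem~\ref{thm:main} does not extend to this case.

\begin{ex}\label{ex:p1}
Let $b\ne0$ be a smooth real function with compact support in $(1,2)$, and let $\chi$ be a smooth cutoff equal to $1$ near $0$. The function
\[
\widetilde b(x+iy)=\chi(y)\big(b(x)+iyb'(x)-\tfrac12y^2b''(x)\big)
\]
has compact support and satisfies $|\bar\partial\widetilde b|\le Cy^2$. Put $N_j=2^{4^j}$ and $\varepsilon_j=2^{-j}\varepsilon$. For small $\varepsilon>0$, the map
\[
F(z)=z+\sum_{j\ge1}\varepsilon_jN_j\widetilde b(z/N_j)
\]
is a bi-Lipschitz self-map of $\HH$. Its Beltrami coefficient satisfies $\|\mu\|_1\le C\sum_j\varepsilon_j$, so $h=F|_\R$ belongs to $\QS_1$.

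A potential of $s_h$ at $\infty$ is $P(n)=\log(h(n+1)-h(n))$. Choose an interval on which $b''$ stays away from zero. For large $j$ and $1\le d\le cN_j$, it provides at least $cN_j$ integers $n$ with $|\nabla_dP(n)|\ge c\varepsilon_jd/N_j$. Hence $[P]_1\ge c\varepsilon_j\log N_j$ for all large $j$. The right side is unbounded, so $s_h\notin\W_1$.
\end{ex}

\section{Weil--Petersson symplectic form and distance}\label{sec:geom}

\subsection{The symplectic form in shear coordinates}

\begin{thm}\label{thm:sympl}
Let $g$ be quasisymmetric and $\nu_1,\nu_2\in\B_2$. Put $\sigma_l=D_g\nu_l$ and $\xi_l=|\Phi|^{-1/2}\sigma_l$. Then
\begin{equation}\label{eq:sympl}
\omega(\nu_1,\nu_2)=\frac14\lim_{r\uparrow1}\sum_{v\in V}\sum_{m<n}r^{n-m}\big(\sigma_1(e^v_m)\sigma_2(e^v_n)-\sigma_1(e^v_n)\sigma_2(e^v_m)\big)=\langle\xi_1,\J\xi_2\rangle .
\end{equation}
Consequently, for every quasisymmetric $h$, the map $|\Phi|^{-1/2}\Sigma_h$ is a real analytic symplectomorphism from $T_2(h)$ onto $\ell^2(E)$ with the form $\langle\cdot,\J\cdot\rangle$.
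\end{thm}

\begin{proof}
For $r<1$ the sum converges absolutely, since $\sigma_l\in\ell^2(E)$. Let $\widehat\sigma_{l,v}$ be the Fourier series of $n\mapsto\sigma_l(e^v_n)$. By Parseval's identity, the sum equals
\[
\frac i{2\pi}\sum_{v\in V}\int_0^{2\pi}\widehat\sigma_{1,v}\,\overline{\widehat\sigma_{2,v}}\;\frac{2r\sin\theta}{1-2r\cos\theta+r^2}\,d\theta .
\]
The last factor is bounded in modulus by $|\cot(\theta/2)|$ and tends to $\cot(\theta/2)$. By \eqref{eq:fourier} and dominated convergence, the limit exists and is a bounded bilinear form on $\W_2$. By Proposition~\ref{prop:iso} and Theorem~\ref{thm:interp}, the other two expressions in \eqref{eq:sympl} are also bounded bilinear forms in $\sigma_1,\sigma_2$.

By density, it suffices to take $\sigma_1=\Phi\vartheta$ with $\vartheta$ and $\sigma_2$ finitely supported. The first expression is then $\langle\vartheta,\sigma_2\rangle$, by \eqref{eq:ham}. In the second we may set $r=1$. Since
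\[
\sum_{m<n}\sigma_1(e^v_m)-\sum_{m>n}\sigma_1(e^v_m)=P^\vartheta_v(n-1)+P^\vartheta_v(n),
\]
it equals $\langle\vartheta,\sigma_2\rangle$ by \eqref{eq:pair}. Finally $\xi_1=\J|\Phi|^{1/2}\vartheta$, so the third expression is $\langle|\Phi|^{1/2}\vartheta,\xi_2\rangle=\langle\vartheta,\sigma_2\rangle$.
\end{proof}

\begin{remark}
The identity $\omega=\langle\vartheta,\sigma_2\rangle$ on $\cH$ is deduced in \cite{SWW} from Penner's formula in $\log\Lambda$-lengths, and a direct derivation is asked for in \cite[Sec.\,6.4]{SWW}. Lemma~\ref{lem:diamond} obtains it from the integral that defines $\omega$.
\end{remark}

\subsection{Comparison of distances}

The constants in Proposition~\ref{prop:iso} depend only on the dilatation. To compare distances we must therefore bound the dilatation on balls of $\W_p$. We begin with one fan. A positive sequence $(\lambda_n)$ is \emph{$M$-doubling} if the sums $\lambda(I)=\sum_{n\in I}\lambda_n$ over any two adjacent blocks of integers of equal size have ratio at most $M$. The next lemma is a discrete form of the exponential integrability of functions in critical Besov spaces.

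\begin{lem}\label{lem:doubling}
If $(\lambda_n)$ is $M$-doubling and $P$ is real with $[P]_p\le R$, then $(e^{P(n)}\lambda_n)$ is $M'$-doubling, where $M'$ depends only on $p,M,R$.
\end{lem}

\begin{proof}
Let $P_J$ be the arithmetic mean of $P$ on a block $J$. If $J_1,J_2$ are the halves of a block, Jensen's inequality gives
\begin{equation}\label{eq:halves}
|P_{J_1}-P_{J_2}|^p\le4\sum_{m\in J_1,\ n\in J_2}\frac{|P(n)-P(m)|^p}{(n-m)^2}.
\end{equation}
Take a block $I$ whose size is a power of $2$, and halve it repeatedly. For a resulting block $J$ with parent $J'$, put $b_J=|P_J-P_{J'}|$. Each pair $m<n$ in $I$ is separated by exactly one halving, so \eqref{eq:halves} gives $\sum_Jb_J^p\le4R^p$.

A block of depth $i$ has $\lambda(J)\le\beta^i\lambda(I)$, where $\beta=M/(M+1)$. Call it \emph{large} if $b_J>\beta^{i/(2p)}$. There are at most $4R^p\beta^{-i/2}$ large blocks of depth $i$, and their total weight is at most $4R^p\beta^{i/2}\lambda(I)$. For $n\in I$, let $i(n)$ be the greatest depth of a large block containing $n$, or $0$ if there is none. Using H\"older's inequality for the depths up to $i(n)$ and a geometric series for the others, we get $|P(n)-P_I|\le4R\,i(n)^{1/q}+C$. Since $1/q<1$,
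\[
\sum_{n\in I}e^{|P(n)-P_I|}\lambda_n\le C\lambda(I)\Big(1+4R^p\sum_{i\ge1}\beta^{i/2}e^{4Ri^{1/q}}\Big)\le C\lambda(I).
\]
By this bound and the Cauchy--Schwarz inequality, $\sum_{n\in I}e^{P(n)}\lambda_n$ is comparable to $e^{P_I}\lambda(I)$. In view of \eqref{eq:halves}, this proves the doubling property for adjacent blocks of size $2^k$, in any position. The general case follows, because a block of size between $2^k$ and $2^{k+1}$ contains a block of size $2^k$ at either end, and is covered by that block and a neighbor.
\end{proof}

We pass from one fan to the whole circle by a normal family argument of the kind used in \cite{Sar2}.

\begin{lem}\label{lem:K}
If $K(h)\le K$ and $g\in T_p(h)$ satisfies $\|s_g-s_h\|_{\W_p}\le R$, then $K(g)\le C(p,K,R)$.
\end{lem}

\begin{proof}
Suppose that pairs $(g_j,h_j)$ satisfy the hypotheses and $K(g_j)\to\infty$. By the Beurling--Ahlfors theorem, there are quads $Q_j$ of cross ratio $1$ with $|\log\Cr(g_j(Q_j))|\to\infty$. The hypotheses are preserved when both maps are precomposed with an element of $\Gamma$. So we may assume that $z_{Q_j}=x_j+iy_j$, with $|x_j|\le1/2$ and $y_j\ge\sqrt3/2$. Normalize $g_j$ and $h_j$ to fix $0,1,\infty$, and put
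\[
N_j=\lceil y_j\rceil,\qquad G_j(x)=g_j(N_jx)/g_j(N_j).
\]
The quads $N_j^{-1}Q_j$ have cross ratio $1$ and centers in a compact set, so a subsequence converges to a quad. We reach a contradiction once we show that a further subsequence of $G_j$ converges uniformly on $\Rh$ to a homeomorphism. By monotonicity, it is enough to have convergence to a homeomorphism on a dense set. We pass to subsequences freely.

Suppose first that $N_j$ is constant. We may assume that $h_j$ converges to a quasisymmetric $h$, and that $s_{g_j}-s_{h_j}$ converges pointwise to some $\sigma$. By Fatou's lemma, $\sigma\in\W_p$. By Theorem~\ref{thm:main}, $s_h+\sigma=s_g$ for a normalized homeomorphism $g$. Then $g_j\to g$ on $V$, as required.

Suppose now that $N_j\to\infty$. By \eqref{eq:fanshear},
\[
g_j(n+1)-g_j(n)=e^{P_j(n)}\big(h_j(n+1)-h_j(n)\big),
\]
where $P_j$ is a potential of $s_{g_j}-s_{h_j}$ at $\infty$. By Lemma~\ref{lem:doubling}, these increments are doubling, uniformly in $j$. Hence the piecewise affine maps $\widetilde g_j$ interpolating $g_j|_\Z$ are uniformly quasisymmetric: at bounded scales one compares neighboring slopes, and at larger scales one compares blocks. A subsequence of the normalized maps $\widetilde g_j(N_jx)/g_j(N_j)$ therefore converges to a homeomorphism. These maps agree with $G_j$ on $N_j^{-1}\Z$, so by monotonicity $G_j$ has the same limit.
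\end{proof}

\begin{thm}\label{thm:dist}
Let $K(h)\le K$ and $g\in T_p(h)$. If either $d_p(g,h)\le R$ or $\|s_g-s_h\|_{\W_p}\le R$, then
\[
C^{-1}\|s_g-s_h\|_{\W_p}\le d_p(g,h)\le C\|s_g-s_h\|_{\W_p},\qquad C=C(p,K,R).
\]
In particular, $\Sigma_h$ and its inverse are Lipschitz on bounded sets.
\end{thm}

\begin{proof}
Suppose $\|s_g-s_h\|_{\W_p}\le R$. By Lemma~\ref{lem:K}, the dilatation is bounded along the path $t\mapsto\Sigma_h^{-1}(t(s_g-s_h))$, $0\le t\le1$. Integrating the lower bound of Proposition~\ref{prop:iso} gives the second inequality.

Suppose $d_p(g,h)\le R$. We have $K(f_\nu\circ g')\le K(g')(1+\|\nu\|_\infty)/(1-\|\nu\|_\infty)$ for every $g'$. By \eqref{eq:mean}, the dilatation thus stays below $Ke^{C_p(R+1)}$ along any path of length at most $R+1$ starting at $h$. Integrating the upper bound of Proposition~\ref{prop:iso} gives the first inequality.

In each case the inequality obtained bounds the other distance, so both inequalities hold. The dilatation is bounded on bounded sets for either distance, so the estimate applies to any two points of such a set.
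\end{proof}

\begin{remark}
The restriction to bounded sets is necessary. By Lemma~\ref{lem:diamond}(iii), for every $\lambda>0$ there is $h\in\WP$ with $h(Q_e)=(\infty,-1,0,\lambda)$. As $\lambda\to\infty$, the function $\phi_{h(Q_e)}$ tends to $-1/(z(z+1))$, and Fatou's lemma gives $\|\eta_{h,e}\|_2\to\infty$. Meanwhile $D_h\eta_{h,e}=\Phi\one_e$ does not change. So for $p=2$ the inverse of the shear map is not globally Lipschitz.
\end{remark}

\end{document}
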